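\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\dd}{\mathrm d}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator{\tr}{tr}

\title{Derivative-free Bayesian Inversion at a Cost\\ Polynomial in the Intrinsic Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In many inverse problems the unknown is a finely discretized function, the noise is small, and the likelihood is a black box. The data inform a moderate number $D$ of degrees of freedom, yet the known guarantees for derivative-free samplers are polynomial in the discretization dimension, polynomial in the inverse noise level, or exponential in $D$. We show that all three costs can be avoided when the prior is Gaussian and the likelihood is log-concave. Following Pavliotis, Stuart and Vaes, we move a distinguished particle within the span of finitely many Gaussian explorers, in a way that preserves the posterior for every ensemble size. With $\widetilde O(D^2)$ explorers, or $\widetilde O(D)$ if the posterior is centered, the particle reaches accuracy $\varepsilon$ from the prior in $O(\log(1/\varepsilon))$ iterations. Each iteration reduces to log-concave sampling in a dimension equal to the ensemble size. Posterior samples and the evidence can therefore be computed with a number of likelihood evaluations that is polynomial in $D$, independent of the dimension and polylogarithmic in the noise level. No smoothness is assumed. For typical data, $D$ is at most a multiple of the mutual information between parameter and data.
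\end{abstract}

\begin{quotation}
\noindent\textbf{AMS subject classifications}: 62F15, 65C05, 65C40, 68Q25.
\end{quotation}

\section{Introduction}

\subsection{Overview}

Suppose that a parameter $\theta\in\R^d$ with prior $\mu_0=\mathcal N(0,\Sigma)$ is to be inferred from data whose negative log-likelihood is $\Phi$. The posterior and the evidence are
\begin{equation}\label{eq:posterior}
 \pi_*(\dd\theta)=\frac1Z\,e^{-\Phi(\theta)}\mu_0(\dd\theta),
 \qquad Z=\int e^{-\Phi}\,\dd\mu_0 .
\end{equation}
We assume that $\Phi\colon\R^d\to\R$ is convex and accessible only through its values. A typical case is $y=A\theta+\tau\eta$, where the noise $\eta$ is log-concave and $A$ is a simulation code without an adjoint. Generalized linear models and nonsmooth convex penalties also fit this description.

The dimension $d$ is often an artifact of discretization, and what matters is how far the data move the prior. With $m_*$ and $C_*$ the mean and covariance of $\pi_*$, set
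\begin{equation}\label{eq:D}
 D_1=m_*^{\mathsf T}\Sigma^{-1}m_*,\qquad
 D_2=\tr\bigl(I-\Sigma^{-1}C_*\bigr),\qquad D=D_1+D_2 .
\end{equation}
Convexity gives $C_*\preceq\Sigma$, so $D_2\ge0$. For a linear Gaussian problem, $D_2$ is the usual effective dimension~\cite{APSS}. We call $D$ the \emph{intrinsic dimension}. Each direction contributes at most one to $D_2$, however precisely it is observed.

The problem addressed here, which to our knowledge has remained open, is the following.
\begin{quote}
Can $\pi_*$ be sampled with a number of evaluations of $\Phi$ that is polynomial in $D$, independent of $d$, and polylogarithmic in the inverse noise level?
\end{quote}
The obstacle is that the informed directions are unknown and may vary with $\theta$. They cannot be learned, since a single gradient already costs $d$ evaluations. We answer the question affirmatively, with a method that never identifies them.

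\subsection{Literature Review}

General log-concave samplers are insensitive to conditioning and pay for the dimension. Sampling and integration take $\widetilde O(d^4)$ evaluations by~\cite{LV}, and $\widetilde O(d^{3.5})$ by~\cite{KV25}. Cold starts and rounding were recently improved further in~\cite{KV26,LPST}. In the worst case nearly $d^2$ membership queries are needed to sample a convex body~\cite{Vem}. Fast gradient-based samplers such as~\cite{CCLZ} cost at least $d$ evaluations when run with finite differences.

Function-space methods are insensitive to the dimension and pay for conditioning. The preconditioned Crank--Nicolson (pCN) algorithm has a spectral gap independent of $d$~\cite{CRSW,HSV}. For convex $\Phi$ with $\beta$-Lipschitz gradient, its relaxation time is $O(1+\beta\tr\Sigma)$~\cite{ALPW}. The value-query bound of~\cite{GLL} is quadratic in the Lipschitz constant of $\Phi$. Both bounds grow polynomially in $1/\tau$. Methods designed to be robust to small noise as well~\cite{CLM,RS,SSW} use gradients or Hessians.

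Importance sampling from the prior needs neither derivatives nor smoothness, but its cost is exponential in the information gain~\cite{APSS,CD}. Ensemble Kalman methods work in the span of a prior ensemble~\cite{ILS}, whose size can be tied to an effective dimension~\cite{AS}. They do not converge to a non-Gaussian posterior, however~\cite{ESS}.

Our starting point is the multiscale method of Pavliotis, Stuart and Vaes~\cite{PSV}. There a distinguished particle is accompanied by $J$ Gaussian explorers, which replace the gradient. Both its drift and its noise lie in their span, and for this reason the posterior is invariant for every finite $J$ when the finite differences are exact. That paper proves convergence to a Langevin diffusion on bounded time intervals, and does not consider query complexity. We keep the explorers and the exact invariance, and ask how large $J$ must be for one visit to their span to replace a visit to the whole space.

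For $J=2$, our iteration is the Gibbs step on a random ellipse that underlies elliptical slice sampling~\cite{MAM}. Several prior draws at a time are used in multiproposal pCN~\cite{GHKM}, and random subspaces appear in derivative-free sampling~\cite{PZ} and optimization~\cite{REMBO}. In the proofs we borrow the comparison of planted and null ensembles from random constraint satisfaction~\cite{AC}, and Hoeffding's averaging over disjoint blocks~\cite{Hoe}. We also use the standard tangent-plane argument relating the entropy of a log-concave density to its maximum~\cite{BM}.

\subsection{Our Contributions}

\begin{itemize}
\item We introduce a Markov chain driven by $J$ prior draws, and prove that it mixes in logarithmically many iterations once $J$ exceeds $\max\{1,D_1^2,D_2\}$ by a logarithmic factor.
\item We implement each iteration by log-concave sampling on a $J$-dimensional ball. This solves the problem stated above, and also gives an estimator of $Z$.
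\item We deduce that, for typical data, the cost is polynomial in the expected information gain.
\end{itemize}
We do not determine the optimal polynomial: our upper bound has degree $8$ in $D$ when based on~\cite{LV}, and our lower bound is linear. Section~\ref{sec:method} contains the method and the results, Section~\ref{sec:examples} gives examples, and Section~\ref{sec:conclusions} lists open questions. The proofs are in the appendices.

\section{Presentation of the Method and Main Results}\label{sec:method}

We describe an ideal iteration in Section~\ref{sub:ideal}, implement it in Section~\ref{sub:implementation}, and state the results in Section~\ref{sub:results}. The closed unit ball of $\R^J$ is denoted by $B$, and $\sigma$ is the uniform probability measure on its boundary. The letter $C$ denotes universal constants.

\subsection{Ensemble Dynamics}\label{sub:ideal}

An ensemble is a matrix $\Xi=(\xi^{(1)},\dots,\xi^{(J)})\in\R^{d\times J}$. If its columns are independent prior draws and $|\omega|=1$, then $\Xi\omega$ is again a prior draw. The unit sphere therefore parametrizes a surface of candidates, each distributed exactly according to $\mu_0$. Starting from $\theta_0\sim\mu_0$, we iterate
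\begin{subequations}\label{eq:chain}
\begin{align}
 &\xi^{(1)}=\theta_n,\qquad \xi^{(2)},\dots,\xi^{(J)}\sim\mu_0\ \text{ independently},\\
 &\omega\sim\nu_\Xi,\qquad \nu_\Xi(\dd\omega)\propto e^{-\Phi(\Xi\omega)}\sigma(\dd\omega),\label{eq:sphere}\\
 &\theta_{n+1}=\Xi\omega .
\end{align}
\end{subequations}
The posterior is invariant for every $J$. Only prior draws, linear combinations and values of $\Phi$ are used.

\begin{remark}[Connection with the multiscale method]
In~\cite{PSV} the explorers evolve faster than the particle. Their empirical covariance averages out, and the limit is a Langevin diffusion, which is stiff when the noise is small. Iteration~\eqref{eq:chain} reverses the time scales: the explorers are frozen while the particle equilibrates in their span. All the stiffness is then confined to a problem in $J$ variables, where it costs only logarithmic factors.
\end{remark}

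\subsection{Implementation}\label{sub:implementation}

The function $F(w)=\Phi(\Xi w)$ is convex on $\R^J$, but the sphere is not convex. We sample the ball and project. Projecting from the origin would destroy a precise fit to the data, so we project from a near-minimizer of $F$. Compute $c$ with $|c|<1$ and $F(c)\le\min_BF+1$, and repeat the following \emph{trial} until it is accepted.
\begin{enumerate}
\item Draw $w$ from the density proportional to $e^{-F}$ on $B$.
\item Let $\omega$ be the point where the ray from $c$ through $w$ meets the sphere.
\item Accept $\omega$ with probability
\begin{equation}\label{eq:accept}
 \frac{\exp\bigl(F(w)-F(\omega)-1\bigr)}{4(1-c\cdot\omega)}\,\mathbf 1\{c\cdot\omega\le 3/4\}.
\end{equation}
\end{enumerate}
Since $w$ lies between $c$ and $\omega$, convexity gives $F(w)\le F(\omega)+1$. Hence~\eqref{eq:accept} is at most one. The finite-dimensional tasks are covered by known results.

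\begin{proposition}[\cite{LSV,LV}]\label{prop:known}
Let $F$ be convex on $2B\subset\R^J$ with oscillation at most $\Lambda'\ge2$, and let $\delta,\eta\in(0,1/2)$. With $a=4$, each of the first two tasks below takes at most $J^a\operatorname{polylog}(J\Lambda'/\delta)$ evaluations of $F$. The third takes $\eta^{-2}\operatorname{polylog}(1/\eta)$ times as many.
\begin{itemize}
\item[(i)] Find, with probability $1-\delta$, a point $c$ with $|c|<1$ and $F(c)\le\min_BF+1$.
\item[(ii)] Draw a point within total variation $\delta$ of the density proportional to $e^{-F}$ on $B$.
\item[(iii)] Estimate $\int_Be^{-F}$ within a factor $1\pm\eta$, with probability $1-\delta$.
\end{itemize}
\end{proposition}

Task (i) is convex minimization with an evaluation oracle~\cite{LSV}. Tasks (ii) and (iii) are those of~\cite{LV}: the starting point is supplied by (i), and the inner radius by the fact that $F$ is $\Lambda'$-Lipschitz on $B$. Below, $a$ is any exponent for which Proposition~\ref{prop:known} holds, so that progress in finite dimension, such as~\cite{KV25,LPST}, lowers our exponents too.

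\subsection{Main Results}\label{sub:results}

Throughout, $N$ is a known number with
\begin{equation}\label{eq:N}
 N\ge\max\{1,\;D_1^2,\;D_2\}.
\end{equation}
Thus $N=\max\{1,D^2\}$ is always admissible, and $N=\max\{1,D\}$ is admissible when $m_*=0$. The first result concerns the ideal iteration.

\begin{theorem}\label{thm:mixing}
Let $\delta\in(0,1/4)$ and $J\ge CN\log^2(1/\delta)$. Then the chain~\eqref{eq:chain}, started from the prior, satisfies
\[
 \TV\bigl(\mathrm{Law}(\theta_{n+1}),\pi_*\bigr)\le 2\delta+4^{-n}\qquad\text{for all }n\ge0 .
\]
\end{theorem}

To count evaluations we need a crude bound on the size of $\Phi$. Assume that, for known $\Lambda\ge2$ and $q\ge1$,
\begin{equation}\label{eq:growth}
 \E\bigl(\Phi(t\xi)-\Phi(0)\bigr)_+\le\Lambda t^q\qquad\text{for }t\ge1,\quad \xi\sim\mu_0 .
\end{equation}
The notation $\widetilde O$ hides a universal power of $\log\Lambda+q\log(N/\varepsilon)$. Multiplying $\Phi$ by $\tau^{-2}$ adds only $2\log(1/\tau)$ to $\log\Lambda$.

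\begin{theorem}\label{thm:sampling}
Assume~\eqref{eq:N} and~\eqref{eq:growth}, and let $\varepsilon\in(0,1/4)$. There is an algorithm whose output is within total variation $\varepsilon$ of $\pi_*$. It uses $O(N\log^3(1/\varepsilon))$ prior draws and, in expectation, $\widetilde O(N^a)$ evaluations of $\Phi$.
\end{theorem}

\begin{theorem}\label{thm:evidence}
Under the same assumptions, $Z$ can be estimated within a factor $1\pm\varepsilon$, with probability at least $3/4$, using $\widetilde O(N^a\varepsilon^{-4})$ evaluations of $\Phi$.
\end{theorem}

When the data come from the model, $N$ can be chosen from the amount of information alone.

\begin{corollary}\label{cor:information}
Let $\theta\sim\mu_0$, and let $y$ have a positive conditional density $p(y\mid\theta)$ that is log-concave in $\theta$. Put $\Phi=-\log p(y\mid\cdot)$, and let $\mathcal I$ be the mutual information between $\theta$ and $y$. Then
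\[
 \E_yD_1=\E_yD_2\le2\mathcal I .
\]
In particular, $N=\max\{1,(4\mathcal I/\eta)^2\}$ satisfies~\eqref{eq:N} with probability at least $1-\eta$ over the data.
\end{corollary}

\begin{remark}[Sharpness]
Take $\Sigma=I$. Some polynomial dependence on $D$ is unavoidable. Let $\Phi(\theta)=-b\cdot\theta$ with $b\sim\mathcal N(0,4I)$, so that $D\approx4d$. After $d/2$ evaluations, $b$ retains its prior law on a subspace of dimension at least $d/2$. Any output $\theta$ then has $|\theta-b|^2\ge(2-o(1))d$ with high probability, whereas a posterior sample has $|\theta-b|^2=(1+o(1))d$.

For centered posteriors the number of prior draws is optimal up to logarithms. Let $\Phi(\theta)=\tau^{-2}|P\theta|^2$, with $P$ an orthogonal projection of rank $r<d$. Then $D\le r$, and the span of $r$ prior draws almost surely meets $\ker P$ only at the origin. A method confined to that span cannot be accurate uniformly in $\tau$.
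\end{remark}

\begin{remark}[Nonconvex potentials]
The proof of Theorem~\ref{thm:mixing} uses convexity only through the bound~\eqref{eq:psi} below. If $\Phi$ is merely measurable and finite, with $e^{-\Phi}\le e^kZ$, then hypercontractivity gives $\psi(t)\le2kt$. The theorem therefore holds with $N=\max\{1,k^2\}$, although the step~\eqref{eq:sphere} may then be intractable.
\end{remark}

\begin{remark}[Function spaces]
The theorems hold for a continuous convex $\Phi$ and a nondegenerate Gaussian prior on a separable Hilbert space, with $D_1$ and $D_2$ defined as sums over the normalized Karhunen--Lo\`eve coordinates. The only dimension-dependent argument is the proof of Lemma~\ref{lem:smoothing}, which is used through~\eqref{eq:psi} and~\eqref{eq:origin}. These two bounds hold for the conditional expectation $L_k$ of $L=e^{-\Phi}/Z$ given the first $k$ coordinates, which is log-concave and has smaller $D_1$ and $D_2$. By continuity $\liminf_kL_k\ge L$ pointwise, so they pass to $L$ by Fatou's lemma.
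\end{remark}

\section{Examples}\label{sec:examples}

We work in coordinates where $\Sigma=I$. The algorithm is told none of the structure used below.

\subsection{Finitely Many Observations}

Let $\Phi(\theta)=\phi(A\theta)$, with $A$ of rank $K$ and $\phi$ convex. The posterior coincides with the prior on $\ker A$, so $D_2\le K$. For data drawn from the model, Corollary~\ref{cor:information} gives $\E_yD\le2K$. The cost for typical data is thus polynomial in $K$ and $\log(1/\tau)$, for any mesh and for nonsmooth losses such as the one arising from Laplace noise.

\subsection{Smoothing Forward Models}

If $\nabla^2\Phi\preceq\tau^{-2}H$, the Cram\'er--Rao inequality gives $C_*\succeq(I+\tau^{-2}H)^{-1}$. Hence $D_2\le\sum_i h_i/(h_i+\tau^2)$, where $h_i$ are the eigenvalues of $H$. If these decay exponentially, as for the backward heat equation, then $D_2=O(\log(1/\tau))$. For typical data the whole cost is polylogarithmic in $1/\tau$, whereas the bound for pCN is of order $\tau^{-2}$.

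\subsection{Potentials without an Informed Subspace}

Let $\Phi(\theta)=\|\theta\|^q$ for any seminorm, for example a multiple of the total variation. This potential need not be flat in any direction. By symmetry $D_1=0$. Integration by parts and $\KL(\pi_*\|\mu_0)\ge0$ give
\[
 D_2=\E_{\pi_*}[\theta\cdot\nabla\Phi]=q\,\E_{\pi_*}\Phi\le q\log(1/Z).
\]
The cost is polynomial in $\log(1/Z)$, while rejection sampling from the prior takes $1/Z$ evaluations.

\section{Conclusions and Perspectives for Future Work}\label{sec:conclusions}

For a log-concave likelihood, the span of a small Gaussian ensemble carries enough of the posterior for high-accuracy inference, whatever the dimension and the noise level. Derivative-free sampling is consequently polynomial in the intrinsic dimension.

The main theoretical question left open is whether $D_1^2$ can be replaced by $D_1$ in~\eqref{eq:N}. The square is necessary for our variance estimate: for linear $\Phi$, the variance in Lemma~\ref{lem:variance} is at least $D_1^2/(2J)$. The chain itself may nevertheless mix with $\widetilde O(D)$ explorers. On the practical side, we have not tested the method numerically. The samplers of Proposition~\ref{prop:known} were chosen for their guarantees, and an affine-invariant ensemble method on $\R^J$ would be a natural substitute.

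\appendix
\section{Proof of the Main Results}

The method and the quantities~\eqref{eq:D} are invariant under linear changes of variables, so we take $\Sigma=I$. Write $\gamma$ for the prior, $L=e^{-\Phi}/Z$, and $\|\cdot\|_p$ for the norm of $L^p(\gamma)$. For $|s|\le1$ let
\[
 U_sf(x)=\E f\bigl(sx+\sqrt{1-s^2}\,\xi\bigr),\qquad \xi\sim\gamma .
\]
These operators are self-adjoint and satisfy $U_sU_{s'}=U_{ss'}$. Nelson's hypercontractive inequality~\cite{BGL} reads $\|U_sf\|_2\le\|f\|_{1+s^2}$. For $0\le t<1$ put
\[
 \psi(t)=\log\|U_{\sqrt t}L\|_2^2,\qquad \ell(t)=\log\frac1{1-t^2}\ge t^2 .
\]
Lemma~\ref{lem:smoothing} and~\eqref{eq:N} give
\begin{align}
 \psi(t)&\le8\sqrt N\,t+12N\ell(t),\label{eq:psi}\\
 \E L(r\xi)=U_{\sqrt{1-r^2}}L(0)&\le r^{-2N},\qquad 0<r\le1 .\label{eq:origin}
\end{align}

Let $\Prob_0$ be the law of an ensemble of $J$ independent prior draws, with expectation $\E_0$. It is invariant under $\Xi\mapsto\Xi O$ for orthogonal $O$. For bounded $h$ define
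\[
 S_h(\Xi)=\int(hL)(\Xi\omega)\,\sigma(\dd\omega),\qquad S=S_1,
\]
so that $\E_0S_h=\pi_*(h)$. Let $\varrho$ be the inner product of two independent points with law $\sigma$. It has the law of the coordinate $\omega_1$, and $1-\omega_1^2-\omega_2^2$ has the $\mathrm{Beta}(\frac{J-2}2,1)$ law. Hence
\begin{equation}\label{eq:beta}
 \E e^{A\ell(|\varrho|)}\le\frac{J-2}{J-2-2A}\qquad\text{for }0\le 2A<J-2 .
\end{equation}

\subsection{Analysis of the Ensemble Dynamics}

We first show that sphere averages concentrate, even for densities supported on sets of small posterior probability.

\begin{lemma}\label{lem:variance}
Let $\lambda\ge1$, and let $0\le h\le e^\lambda$ with $\pi_*(h)=1$. If $J\ge CN\lambda^2$, then $\E_0(S_h-1)^2\le1/16$.
\end{lemma}

\begin{proof}
Put $f=hL$. For fixed unit vectors $\omega$ and $\omega'$, the pair $(\Xi\omega,\Xi\omega')$ consists of standard Gaussian vectors with correlation $\omega\cdot\omega'$. Therefore
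\begin{equation}\label{eq:second}
 \E_0S_h^2=\E\langle f,U_\varrho f\rangle\le\E\bigl\|U_{\sqrt{|\varrho|}}f\bigr\|_2^2,
\end{equation}
where the Cauchy--Schwarz inequality is used when $\varrho<0$. We claim that
\begin{equation}\label{eq:claim}
 \log\|U_{\sqrt t}f\|_2^2\le40\lambda\sqrt N\,t+12N\ell(t),\qquad 0\le t<1 .
\end{equation}
Let $t_0=1/(2\sqrt N)$, so that $\psi(t_0)\le8$ by~\eqref{eq:psi}. If $t\ge t_0$, the left-hand side is at most $2\lambda+\psi(t)$. Since $2\lambda\le4\lambda\sqrt N\,t$, the claim follows from~\eqref{eq:psi}.

If $t<t_0$, set $u=t/t_0$ and $g=U_{\sqrt{t_0}}f$. Then $\int g\,\dd\gamma=1$ and $1\le\|g\|_2^2\le e^{2\lambda+8}$. Jensen's inequality for the probability measure $g\gamma$ gives $\int g^{1+u}\dd\gamma\le\|g\|_2^{2u}$. By hypercontractivity,
\[
 \log\|U_{\sqrt t}f\|_2^2\le\log\|g\|_{1+u}^2\le2u(2\lambda+8)\le40\lambda\sqrt N\,t .
\]
This proves~\eqref{eq:claim}.

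Now $40\lambda\sqrt N\,t\le\frac1{40}+16000\lambda^2Nt^2$. Combining~\eqref{eq:second}, \eqref{eq:claim} and~\eqref{eq:beta} with $A=16012\lambda^2N$, we obtain
\[
 \E_0S_h^2\le e^{1/40}\,\frac{J-2}{J-2-2A}\le\frac{17}{16}
\]
when $C$ is large enough.
\end{proof}

\begin{lemma}\label{lem:lower}
If $\delta\in(0,1/4)$ and $J\ge CN\log(1/\delta)$, then $\Prob_0(S<1/2)\le\delta$.
\end{lemma}

\begin{proof}
Let $p=\lceil9\log(1/\delta)\rceil$, and choose $p$ disjoint blocks of $\lfloor J/p\rfloor$ columns. Let $S^{(i)}(\Xi)$ be the sphere average of $L$ formed from block $i$. Under $\Prob_0$ these variables are independent and nonnegative. They have mean one and, by Lemma~\ref{lem:variance}, second moment at most $17/16$.

Averaging the unit sphere of a block over a Haar-distributed orthogonal matrix $O$ gives $\sigma$. Hence $S(\Xi)=\E_O\frac1p\sum_iS^{(i)}(\Xi O)$. By Jensen's inequality, the invariance of $\Prob_0$, and $e^{-x}\le1-x+x^2/2$ for $x\ge0$,
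\[
 \E_0e^{-pS/2}\le\bigl(\E_0e^{-S^{(1)}/2}\bigr)^p\le e^{-47p/128}.
\]
Markov's inequality yields $\Prob_0(S<1/2)\le e^{-15p/128}\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
Let $\mathcal P$ be the transition kernel of~\eqref{eq:chain}. Let $\mathcal R$ be the kernel that sends $\Xi$ to the law of $\Xi\omega$ with $\omega\sim\nu_\Xi$. It is unchanged by $\Xi\mapsto\Xi O$.

If $\theta_n\sim h\pi_*$, the ensemble has density $(hL)(\Xi e_1)$ with respect to $\Prob_0$. After multiplication by an independent Haar matrix it has density $S_h$. Moreover, for bounded $f$,
\[
 \E_0\bigl[S\cdot\mathcal Rf\bigr]=\E_0\int(fL)(\Xi\omega)\,\sigma(\dd\omega)=\pi_*(f).
\]
Thus
\begin{equation}\label{eq:planted}
 (h\pi_*)\mathcal P=(S_h\Prob_0)\mathcal R,\qquad (S\,\Prob_0)\mathcal R=\pi_* .
\end{equation}
In particular $\pi_*$ is invariant, and any bound $\rho\le M\pi_*$ is preserved by $\mathcal P$.

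The first ensemble has law $\Prob_0$. Conditioned on $\{S\ge1/2\}$, its density is at most $2S/(1-\delta)\le4S$, by Lemma~\ref{lem:lower}. By~\eqref{eq:planted}, the law of $\theta_1$ is therefore within total variation $\delta$ of a law bounded by $4\pi_*$.

Now consider any law $\rho=(1+\phi)\pi_*\le4\pi_*$, and suppose that $\Delta=\TV(\rho,\pi_*)\ge\delta$. The functions $h_\pm=\phi_\pm/\Delta$ have posterior mean one and are bounded by $3/\delta$. Applying~\eqref{eq:planted}, and Lemma~\ref{lem:variance} with $\lambda=\log(3/\delta)$, we get
\[
 \TV(\rho\mathcal P,\pi_*)\le\frac12\E_0|S_\phi|=\frac\Delta2\,\E_0|S_{h_+}-S_{h_-}|\le\frac\Delta4 .
\]
Since $\mathcal P$ never increases the distance to $\pi_*$, it follows that $\TV(\rho\mathcal P^n,\pi_*)\le\max\{\delta,4^{-n}\}$. Adding the initial error $\delta$ completes the proof.
\end{proof}

\subsection{Analysis of the Implementation}

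The trial of Section~\ref{sub:implementation} is governed by a ball average and by the largest mass of a cap,
\[
 W(\Xi)=\frac1{\operatorname{vol}B}\int_BL(\Xi w)\,\dd w,\qquad
 \kappa(\Xi)=\sup_{|c|\le1}\int_{c\cdot\omega>3/4}L(\Xi\omega)\,\sigma(\dd\omega).
\]

\begin{lemma}\label{lem:trial}
For every admissible $c$, the acceptance probability $\alpha$ of a trial satisfies
\begin{equation}\label{eq:alpha}
 S-\kappa\le4eW\alpha\le S,
\end{equation}
and an accepted point is within total variation $\kappa/S$ of $\nu_\Xi$. If $\delta\in(0,1/4)$ and $J\ge CN\log^2(1/\delta)$, then
\[
 \E_0W\le2,\qquad \E_0\kappa\le\delta^2,\qquad
 \Prob_0\Bigl(\operatorname{osc}_{2B}F>\Lambda'\Bigr)\le\delta^2,
\]
where $\Lambda'=4J\Lambda(2\sqrt J)^q/\delta^2$.
\end{lemma}

\begin{proof}
In the coordinates $w=c+t(\omega-c)$, with $0<t<1$ and $|\omega|=1$, the uniform law on $B$ is $Jt^{J-1}\dd t\,(1-c\cdot\omega)\sigma(\dd\omega)$. Multiply by $L(\Xi w)/W$ and by~\eqref{eq:accept}, and integrate over $t$. The resulting measure of accepted points is
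\[
 \frac1{4eW}\,L(\Xi\omega)\,\mathbf 1\{c\cdot\omega\le3/4\}\,\sigma(\dd\omega),
\]
which proves the first two assertions.

By~\eqref{eq:origin}, $\E_0W\le\int_0^1Jr^{J-1-2N}\dd r=J/(J-2N)\le2$.

Two points of a cap $\{c\cdot\omega>3/4\}$ have inner product at least $2(3/4)^2-1=1/8$. As in~\eqref{eq:second}, it follows that $\E_0\kappa^2\le\E\bigl[\mathbf 1\{\varrho\ge1/8\}e^{\psi(\varrho)}\bigr]$. For $t\ge1/8$ we have $\ell(t)\ge1/64$ and, by~\eqref{eq:psi}, $\psi(t)\le76N\ell(t)$. Then~\eqref{eq:beta} gives
\[
 \E_0\kappa^2\le e^{-J/512}\,\E e^{(J/8+76N)\ell(|\varrho|)}\le2e^{-J/512}\le\delta^4 .
\]

Finally, $2B$ lies in the convex hull of the points $\pm2\sqrt J\,e_j$. By~\eqref{eq:growth}, $\E_0[\sup_{2B}F-F(0)]\le2J\Lambda(2\sqrt J)^q$. Since $F(w)+F(-w)\ge2F(0)$, the oscillation is at most twice $\sup_{2B}F-F(0)$. Markov's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
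Take $\delta=\varepsilon^2/C'$ for a large constant $C'$, and $J=\lceil CN\log^2(1/\delta)\rceil$. Run $n=1+\lceil\log_4(1/\delta)\rceil$ iterations. Call the routines of Proposition~\ref{prop:known} with tolerance $\delta^2$ and with $\Lambda'$ from Lemma~\ref{lem:trial}, stopping them if they exceed their budget. Allow at most $\lceil1/\delta\rceil$ trials per iteration, and keep the current point if none is accepted.

We compare this algorithm with the ideal chain, whose ensembles we denote by $\Xi_1,\dots,\Xi_n$. The event $\mathcal E=\{S(\Xi_1)\ge1/2\}$ has probability at least $1-\delta$. Since $\mathbf 1_{\{S\ge1/2\}}\le2S$, induction using~\eqref{eq:planted} gives
\begin{equation}\label{eq:domination}
 \E\bigl[\mathbf 1_{\mathcal E}f(\Xi_k)\bigr]\le2\,\E_0[Sf]
\end{equation}
for every $k$ and every $f\ge0$ that is invariant under $\Xi\mapsto\Xi O$. The functions $S$, $W$, $\kappa$ and $\operatorname{osc}_{2B}F$ have this invariance.

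Call an ensemble \emph{good} if $\kappa\le\delta S$ and $\operatorname{osc}_{2B}F\le\Lambda'$. By Lemmas~\ref{lem:variance} and~\ref{lem:trial},
\[
 \E_0\bigl[S\,\mathbf 1_{\text{not good}}\bigr]\le\frac{\E_0\kappa}{\delta}+\delta\,(\E_0S^2)^{1/2}\le3\delta .
\]
For a good ensemble, \eqref{eq:alpha} gives $1/\alpha\le8eW/S$. Let $T_k$ be the number of exact trials needed at iteration $k$. By~\eqref{eq:domination},
\[
 \E\bigl[T_k\,\mathbf 1_{\mathcal E}\mathbf 1_{\Xi_k\text{ good}}\bigr]\le16e\,\E_0W\le32e .
\]
On this event the limit on trials is therefore exceeded with probability $O(\delta)$.

For a good ensemble, the routines fail or deviate from exact draws with total probability $O(\delta)$, and the accepted point is within $\delta$ of $\nu_\Xi$. Hence the algorithm and the ideal chain can be coupled so that, outside an event of probability $O(n\delta)$, the event $\mathcal E$ holds, all ensembles are good, and the two agree throughout. By Theorem~\ref{thm:mixing}, the total error is $O(n\delta)\le\varepsilon$.

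Outside the exceptional event the expected number of trials is $O(n)$. The exceptional event contributes at most $O(n\delta)\cdot n\lceil1/\delta\rceil=O(n^2)$. Each trial, and each computation of $c$, takes $\widetilde O(N^a)$ evaluations. The number of prior draws is at most $nJ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:evidence}]
Let $k=\lceil C'\varepsilon^{-2}\rceil$ and $\delta=1/(C'k)$, with $J$, $\Lambda'$ and the tolerances as in the preceding proof. Draw $k$ independent ensembles from $\Prob_0$. For the $i$-th, use Proposition~\ref{prop:known}(iii) to estimate $ZW_i=(\operatorname{vol}B)^{-1}\int_Be^{-F}$ by $V_i$, within a factor $1\pm\varepsilon/4$. Run $k$ trials and let $\widehat\alpha_i$ be the fraction accepted. The output is
\[
 \widehat Z=\frac{4e}{k}\sum_{i=1}^kV_i\widehat\alpha_i .
\]
Except with probability $O(k^2\delta^2)\le1/10$, all routines succeed and the trials can be coupled with exact ones. For exact trials, $\E[\,|\widehat\alpha_i-\alpha_i|\mid\Xi_i]\le k^{-1/2}$. By~\eqref{eq:alpha} and Lemmas~\ref{lem:variance} and~\ref{lem:trial},
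\[
 \E\Bigl|\frac{4e}k\sum_{i=1}^kW_i\widehat\alpha_i-1\Bigr|
 \le\frac{4e\,\E_0W}{\sqrt k}+\E_0\kappa+\frac1{4\sqrt k}\le\frac{\varepsilon}{40}
\]
for $C'$ large. By Markov's inequality, this error is at most $\varepsilon/4$ with probability at least $9/10$. Thus $|\widehat Z/Z-1|\le\varepsilon$ with probability at least $4/5$. The cost is $k\cdot\widetilde O(N^a\varepsilon^{-2})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:information}]
The law of total variance gives $I=\E_yC_*+\E_y[m_*m_*^{\mathsf T}]$, and taking traces yields $\E_yD_1=\E_yD_2$. The variational formula for relative entropy, tested with $\theta\mapsto m_*\cdot\theta$, gives $\KL(\pi_*\|\gamma)\ge|m_*|^2/2$. Since $\mathcal I=\E_y\KL(\pi_*\|\gamma)$, we obtain $\E_yD\le4\mathcal I$. The last assertion follows from Markov's inequality.
\end{proof}

\section{Auxiliary Results}

We use three standard facts about a probability density $\mu=e^{-V}$ with $\nabla^2V\succeq I$; see~\cite{BL,BGL}. Here $\mathrm{FI}(\rho\|\mu)=\E_\rho|\nabla\log(\rho/\mu)|^2$.
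\begin{itemize}
\item The Brascamp--Lieb inequality: $\operatorname{Var}_\mu f\le\E_\mu[\nabla f^{\mathsf T}(\nabla^2V)^{-1}\nabla f]$.
\item The Talagrand and logarithmic Sobolev inequalities: $W_2^2(\rho,\mu)\le2\KL(\rho\|\mu)\le\mathrm{FI}(\rho\|\mu)$.
\item De Bruijn's identity for $\pi_s=(U_sL)\gamma$: $\KL(\pi_s\|\gamma)=\int_0^s\mathrm{FI}(\pi_u\|\gamma)\,\dd u/u$.
\end{itemize}
The next lemma shows that, after any amount of smoothing, the first two moments of the posterior control its whole density.

\begin{lemma}\label{lem:smoothing}
For $0\le s<1$ and $x\in\R^d$,
\begin{equation}\label{eq:pointwise}
 U_sL(x)\le(1-s^2)^{-D_2}\exp\bigl(s\,m_*\cdot x-s^2D_1/2\bigr).
\end{equation}
Moreover, $\psi(t)\le8D_1t+12D_2\,\ell(t)$ for $0\le t<1$.
\end{lemma}

\begin{proof}
Let $g=-\log U_sL$ and $H=\nabla^2g$. The function $g$ is smooth, and it is convex by Pr\'ekopa's theorem. Differentiating the Gaussian kernel twice shows that $H$ equals $\frac{s^2}{1-s^2}I$ minus a nonnegative multiple of a covariance matrix. Thus
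\begin{equation}\label{eq:hessian}
 0\preceq H\preceq\frac{s^2}{1-s^2}\,I .
\end{equation}
The measure $\pi_s=e^{-g}\gamma$ is the law of $s\theta+\sqrt{1-s^2}\,\xi$, with $\theta\sim\pi_*$ and $\xi\sim\gamma$ independent. Below, $\E$ denotes expectation over $z\sim\pi_s$.

\emph{Fisher information.} Integration by parts gives
\begin{align*}
 \E\nabla g&=-\E z=-s\,m_*,\\
 \E[z\cdot\nabla g]&=d-\E|z|^2=s^2(D_2-D_1),\\
 \E\tr H&=\E|\nabla g|^2+\E[z\cdot\nabla g].
\end{align*}
With $v=\E|\nabla g-\E\nabla g|^2$, these identities give $\E\tr H=v+s^2D_2$. Apply the Brascamp--Lieb inequality to each $\partial_ig$. By~\eqref{eq:hessian}, $H(I+H)^{-1}\preceq s^2I$, so
\[
 v\le\E\tr\bigl[H^2(I+H)^{-1}\bigr]\le s^2\,\E\tr H=s^2(v+s^2D_2).
\]
Solving for $v$, we obtain
\begin{equation}\label{eq:fisher}
 \mathrm{FI}(\pi_s\|\gamma)=\E|\nabla g|^2\le s^2D_1+\frac{s^4}{1-s^2}D_2 .
\end{equation}

\emph{Pointwise bound.} By de Bruijn's identity and~\eqref{eq:fisher},
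\[
 -\E g=\KL(\pi_s\|\gamma)\le\frac{s^2D_1}2+\frac{D_2}2\Bigl(\log\frac1{1-s^2}-s^2\Bigr).
\]
Averaging the inequality $g(x)\ge g(z)+\nabla g(z)\cdot(x-z)$ over $z$ gives
\[
 -g(x)\le-\E g+s^2(D_2-D_1)+s\,m_*\cdot x .
\]
Since $s^2\le\log\frac1{1-s^2}$, this proves~\eqref{eq:pointwise}.

\emph{Bound on $\psi$.} Put $t=s^2$. Squaring~\eqref{eq:pointwise} and integrating gives $\psi(t)\le D_1t+2D_2\log\frac1{1-t}$. For $t\ge1/3$ we have $\log\frac1{1-t}=\ell(t)+\log(1+t)\le4\ell(t)$, which suffices.

For $t<1/3$, consider the probability measure $\rho=e^{-2g-\psi(t)}\gamma$, and let $b^2=\E_\rho|\nabla g|^2$. Since $\E_\rho e^{g}=e^{-\psi(t)}$, Jensen's inequality gives $-\E_\rho g\ge\psi(t)$. Therefore
\[
 \psi(t)\le-2\E_\rho g-\psi(t)=\KL(\rho\|\gamma)\le\tfrac12\mathrm{FI}(\rho\|\gamma)=2b^2 .
\]
Also $W_2^2(\rho,\pi_s)\le\mathrm{FI}(\rho\|\pi_s)=b^2$, and $\nabla g$ is $\frac12$-Lipschitz by~\eqref{eq:hessian}. An optimal coupling of $\rho$ and $\pi_s$ then gives $b\le\mathrm{FI}(\pi_s\|\gamma)^{1/2}+b/2$. By~\eqref{eq:fisher},
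\[
 \psi(t)\le8\,\mathrm{FI}(\pi_s\|\gamma)\le8D_1t+12D_2t^2\le8D_1t+12D_2\,\ell(t).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AC} D. Achlioptas and A. Coja-Oghlan. Algorithmic barriers from phase transitions. \emph{FOCS}, 2008.
\bibitem{APSS} S. Agapiou, O. Papaspiliopoulos, D. Sanz-Alonso and A. M. Stuart. Importance sampling: intrinsic dimension and computational cost. \emph{Statist. Sci.} 32, 2017.
\bibitem{AS} O. Al-Ghattas and D. Sanz-Alonso. Non-asymptotic analysis of ensemble Kalman updates: effective dimension and localization. \emph{Inf. Inference} 13, 2024.
\bibitem{ALPW} C. Andrieu, A. Lee, S. Power and A. Q. Wang. Explicit convergence bounds for Metropolis Markov chains: isoperimetry, spectral gaps and profiles. \emph{Ann. Appl. Probab.} 34, 2024.
\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.
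\bibitem{BM} S. Bobkov and M. Madiman. The entropy per coordinate of a random vector is highly constrained under convexity conditions. \emph{IEEE Trans. Inform. Theory} 57, 2011.
\bibitem{BL} H. J. Brascamp and E. H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \emph{J. Funct. Anal.} 22, 1976.
\bibitem{CD} S. Chatterjee and P. Diaconis. The sample size required in importance sampling. \emph{Ann. Appl. Probab.} 28, 2018.
\bibitem{CCLZ} F. Chen, S. Chewi, J. Lu and M. S. Zhang. Accelerated high-accuracy sampling from a warm start via the proximal bouncy particle sampler. arXiv:2609.06905, 2026.
\bibitem{CRSW} S. L. Cotter, G. O. Roberts, A. M. Stuart and D. White. MCMC methods for functions: modifying old algorithms to make them faster. \emph{Statist. Sci.} 28, 2013.
\bibitem{CLM} T. Cui, K. J. H. Law and Y. M. Marzouk. Dimension-independent likelihood-informed MCMC. \emph{J. Comput. Phys.} 304, 2016.
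\bibitem{ESS} O. G. Ernst, B. Sprungk and H.-J. Starkloff. Analysis of the ensemble and polynomial chaos Kalman filters in Bayesian inverse problems. \emph{SIAM/ASA J. Uncertain. Quantif.} 3, 2015.
\bibitem{GHKM} N. E. Glatt-Holtz, A. J. Holbrook, J. A. Krometis and C. F. Mondaini. Parallel MCMC algorithms: theoretical foundations, algorithm design, case studies. \emph{Trans. Math. Appl.} 8, 2024.
\bibitem{GLL} S. Gopi, Y. T. Lee and D. Liu. Private convex optimization via exponential mechanism. \emph{COLT}, 2022.
\bibitem{HSV} M. Hairer, A. M. Stuart and S. J. Vollmer. Spectral gaps for a Metropolis--Hastings algorithm in infinite dimensions. \emph{Ann. Appl. Probab.} 24, 2014.
\bibitem{Hoe} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 1963.
\bibitem{ILS} M. A. Iglesias, K. J. H. Law and A. M. Stuart. Ensemble Kalman methods for inverse problems. \emph{Inverse Problems} 29, 2013.
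\bibitem{KV25} Y. Kook and S. S. Vempala. Sampling and integration of logconcave functions by algorithmic diffusion. \emph{STOC}, 2025.
\bibitem{KV26} Y. Kook and S. S. Vempala. Thin-shell stability of Gaussian cooling: logconcave sampling with sesteric complexity from a cold start. arXiv:2609.15884, 2026.
\bibitem{LSV} Y. T. Lee, A. Sidford and S. S. Vempala. Efficient convex optimization with membership oracles. \emph{COLT}, 2018.
\bibitem{LPST} Y. P. Liu, R. Peng, A. Stepin and C. Tang. Near-optimal oracle bounds for isotropic rounding. arXiv:2610.06706, 2026.
\bibitem{LV} L. Lov\'asz and S. Vempala. Fast algorithms for logconcave functions: sampling, rounding, integration and optimization. \emph{FOCS}, 2006.
\bibitem{MAM} I. Murray, R. P. Adams and D. J. C. MacKay. Elliptical slice sampling. \emph{AISTATS}, 2010.
\bibitem{PSV} G. A. Pavliotis, A. M. Stuart and U. Vaes. Derivative-free Bayesian inversion using multiscale dynamics. arXiv:2102.00540, 2021.
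\bibitem{PZ} F. Pozza and G. Zanella. Zeroth-order parallel sampling. arXiv:2601.19722, 2026.
\bibitem{RS} D. Rudolf and B. Sprungk. On a generalization of the preconditioned Crank--Nicolson Metropolis algorithm. \emph{Found. Comput. Math.} 18, 2018.
\bibitem{SSW} C. Schillings, B. Sprungk and P. Wacker. On the convergence of the Laplace approximation and noise-level-robustness of Laplace-based Monte Carlo methods for Bayesian inverse problems. \emph{Numer. Math.} 145, 2020.
\bibitem{Vem} S. S. Vempala. A nearly quadratic lower bound for linear optimization over convex bodies in the membership oracle model. arXiv:2609.30215, 2026.
\bibitem{REMBO} Z. Wang, F. Hutter, M. Zoghi, D. Matheson and N. de Freitas. Bayesian optimization in a billion dimensions via random embeddings. \emph{J. Artificial Intelligence Res.} 55, 2016.
\end{thebibliography}

\end{document}
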